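\documentclass[twoside,reqno,11pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\calZ}{\mathcal Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A Short Proof of Sharp Moment Bounds]{A Short Proof of the Sharp Upper
Bounds for Moments of Dedekind Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalised Riemann Hypothesis, we give a short proof of the theorem
of Durkan, Karak and Mahatab bounding shifted moments of products of Dedekind
zeta functions. An exact identity converts Soundararajan's inequality into a
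single majorant, built from Dirichlet polynomials of length at most $T$ and
valid on the whole of $[T,2T]$. Its mean square is estimated by Rankin's trick.
The argument needs no blocks of primes, no exceptional sets, no preliminary
moment bound and no separate treatment of prime squares. It includes new proofs
of the theorems of Harper and Curran for the Riemann zeta function.
\end{abstract}

\maketitle

\section{Introduction}

Moments measure how large an $L$-function can be on the critical line, and how
often. For the Riemann zeta function, Heath-Brown \cite{HB} showed that the
Riemann Hypothesis (RH) implies
\begin{equation}\label{eq:harper}
 \int_T^{2T}\left|\zeta\left(\tfrac12+it\right)\right|^{2k}\,dt
 \ll_k T(\log T)^{k^2}
\end{equation}
when $0<k\le2$. Still under RH, Soundararajan \cite{Sound} reached every $k>0$
with the exponent $k^2+\varepsilon$, and Harper \cite{Harper} then proved
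\eqref{eq:harper} for every $k>0$. Arguin, Bailey and Roberts \cite{ABR}
recently recovered Harper's theorem from a large deviation estimate. Shifted
moments were bounded almost sharply by Chandee \cite{Chandee-shifted}. Sharp
bounds were obtained by Ng, Shen and Wong \cite{NSW} for two shifts, and by
Curran \cite{Curran} for any number of shifts.

For the Dedekind zeta function $\zeta_K(s)$ of a Galois extension
$K/\mathbb Q$, Milinovich and Turnage-Butterbaugh \cite{MT} bounded the $2k$th
moment by $T(\log T)^{[K:\mathbb Q]k^2+\varepsilon}$ under the Generalised
Riemann Hypothesis (GRH). Hagen \cite{Hagen} removed the $\varepsilon$ when the
Galois group is solvable. Durkan, Karak and Mahatab \cite{DKM} then settled the
general case, allowing several arbitrary fields and large shifts, and they
proved the matching lower bound in \cite{DKM-lower}. Their proof of the upper
bound follows Harper's method. The purpose of this article is to give a
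different and much shorter proof.

Let $K_1,\ldots,K_r\subset\overline{\mathbb Q}$ be number fields, and let $L$
be the smallest Galois extension of $\mathbb Q$ containing all of them. Write
$G=\Gal(L/\mathbb Q)$ and $H_i=\Gal(L/K_i)$. In the notation of \cite{DKM}, put
\begin{equation*}
 \calZ_{ij}(s)=\prod_{H_igH_j\in H_i\backslash G/H_j}
 \zeta_{L^{H_i\cap gH_jg^{-1}}}(s)
\end{equation*}
and, for $\mathbf a\in(0,\infty)^r$ and $\mathbf b\in\mathbb R^r$,
\begin{equation*}
 B(T,\mathbf b,\mathbf a)=\prod_{i,j=1}^r
 \left|\calZ_{ij}\left(1+\frac1{\log T}+i(b_i-b_j)\right)\right|^{a_ia_j/4}.
\end{equation*}
Another choice of double coset representatives gives conjugate fields, and so
the same zeta functions. We prove \cite[Theorem~1.1]{DKM} in the following
form, in which the threshold $T_0$ of that theorem is $4$.

\begin{thm}\label{thm:main}
Suppose that $\zeta_L(s)$ satisfies GRH, and let $\mathcal A$ be a compact
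subset of $(0,\infty)^r$. For all $T\ge4$, all $\mathbf a\in\mathcal A$ and all
real $b_1,\ldots,b_r$ with $|b_j|\le T/2$, we have
\begin{equation*}
 \int_T^{2T}\prod_{j=1}^r
 \left|\zeta_{K_j}\left(\tfrac12+i(t+b_j)\right)\right|^{a_j}\,dt
 \ll_{K_1,\ldots,K_r,\mathcal A} T\,B(T,\mathbf b,\mathbf a).
\end{equation*}
\end{thm}

When every $K_j$ is $\mathbb Q$, this is Curran's bound. The case of one field
and no shift is \cite[Corollary~1.4]{DKM}, which contains \eqref{eq:harper}.

\begin{cor}\label{cor:unshifted}
Let $K$ be a number field with Galois closure $L$, and write
$G=\Gal(L/\mathbb Q)$ and $H=\Gal(L/K)$. If $\zeta_L(s)$ satisfies GRH, then for
$k>0$ and $T\ge4$,
\begin{equation*}
 \int_T^{2T}\left|\zeta_K\left(\tfrac12+it\right)\right|^{2k}\,dt
 \ll_{K,k}T(\log T)^{k^2|H\backslash G/H|}.
\end{equation*}
\end{cor}

\begin{proof}
Use Theorem~\ref{thm:main} with $r=1$, $a_1=2k$ and $b_1=0$. Each of the
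$|H\backslash G/H|$ factors of $\calZ_{11}$ has a simple pole at $1$, and so is
$O_K(\log T)$ at $1+1/\log T$.
\end{proof}

\subsection*{Overview of the proof}
Let $F(t)$ be the square root of the integrand in Theorem~\ref{thm:main}. As in
earlier work, GRH enters through Soundararajan's inequality. It gives
\begin{equation}\label{eq:overview-bound}
 F(t)\,\bigl|e^{-P_u(t)}\bigr|\le e^{Au}
 \qquad\left(2\le u\le U=\frac{\log T}{\log2}\right),
\end{equation}
where $A$ is a constant, $P_u$ is a Dirichlet polynomial over the prime powers
below $T^{1/u}$, and $P_U=0$. The obstacle is that the Dirichlet series of
$e^{P_u}$ is too long for the mean value theorem.

Harper's method overcomes this by cutting the primes into blocks, and dividing
$[T,2T]$ according to the first block whose sum is large. The earlier blocks
are handled by Taylor approximation, and the large block by a high moment. In
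\cite{Harper} and \cite{DKM}, one of the resulting sets calls for a weaker
moment bound proved beforehand, and the prime squares call for a second
decomposition. In \cite{DKM} the prime squares also require Artin induction and
an explicit formula for twisted Chebyshev functions.

We replace all of these steps by one differentiation. Let $S_u$ be the sum of
the terms with $n\le\sqrt T$ in the Dirichlet series of $e^{P_u}$. When
$S_ue^{-P_u}$ is differentiated in $u$, all the terms with $n\le\sqrt T$
cancel. What remains is $-R_ue^{-P_u}$, where $R_u$ is a Dirichlet polynomial
supported on $T^{1/u}$-smooth integers in $(\sqrt T,T]$. Since
$S_Ue^{-P_U}=1$, it follows that
\begin{equation}\label{eq:overview-identity}
 1=S_2e^{-P_2}-\int_2^UR_ue^{-P_u}\,du.
\end{equation}
We multiply by $F$ and apply \eqref{eq:overview-bound}. The factors $e^{-P_u}$
disappear, leaving
\begin{equation*}
 F(t)\le e^{2A}|S_2(t)|+\int_2^Ue^{Au}|R_u(t)|\,du
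 \qquad(T\le t\le2T).
\end{equation*}
The mean value theorem applies to every polynomial on the right. Smooth numbers
are sparse, and Rankin's trick shows that the norm of $R_u$ decays quickly
enough to absorb $e^{Au}$. This gives the theorem.

The inequality \eqref{eq:overview-bound} is due to Soundararajan \cite{Sound},
and was extended to general $L$-functions by Chandee \cite{Chandee}. The
principle of using it at many lengths, and offsetting the loss $e^{Au}$ by a
larger saving, comes from \cite{Sound,Harper}. Truncating the Dirichlet series
of $\zeta(s)^k$ by the size of $n$ is a feature of \cite{HB}. The appeal to the
Aramata--Brauer theorem and the evaluation of the prime sum in terms of
$B(T,\mathbf b,\mathbf a)$ are taken from \cite{DKM}. Our contribution is the
use of \eqref{eq:overview-identity}. This identity is a Dirichlet series form
of Taylor's formula with integral remainder, and it is similar in spirit to the
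Buchstab-type identities of sieve theory, whose boundary terms are also
commonly bounded by Rankin's trick. We know of no earlier application of it to
moments.

Apart from textbook facts about $\zeta_K(s)$ and the splitting of primes, we
quote only the Aramata--Brauer theorem, the mean value theorem for Dirichlet
polynomials, and Mertens' bound $\sum_{p\le x}(\log p)/p\ll\log x$.

\section{Preliminary tools}

We write Dirichlet series as $D(t)=\sum_{n\ge1}c(n)n^{-1/2-it}$, call the
$c(n)$ their coefficients, and set
\begin{equation*}
 \|D\|^2=\sum_{n\ge1}\frac{|c(n)|^2}{n}.
\end{equation*}
All the series to which we apply this notation are formed from Dirichlet
polynomials and their exponentials, so they converge absolutely. If $c(n)=0$
for $n>T$, then the mean value theorem \cite[Corollary~3]{MV} gives
\begin{equation}\label{eq:mvt}
 \int_T^{2T}|D(t)|^2\,dt\ll T\|D\|^2
\end{equation}
with an absolute constant. Throughout, $p$ is a rational prime, and a prime
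power is a number $p^k$ with $k\ge1$.

\begin{lem}\label{lem:euler}
Let $g$ be supported on the prime powers up to $x$, with $|g(n)|\le M$ for all
$n$. Then
\begin{equation*}
 \biggl\|\exp\biggl(\sum_{n\le x}\frac{g(n)}{n^{1/2+it}}\biggr)\biggr\|^2
 \ll_M\exp\biggl(\sum_{p\le x}\frac{|g(p)|^2}{p}\biggr).
\end{equation*}
\end{lem}

\begin{proof}
The coefficients $c(n)$ of the exponential are multiplicative, and
\begin{equation*}
 \sum_{k\ge0}c(p^k)z^k=\exp\biggl(\sum_{k\ge1}g(p^k)z^k\biggr).
\end{equation*}
Thus $c(p)=g(p)$, and Cauchy's estimate on $|z|=3/4$ gives
$|c(p^k)|\le e^{3M}(4/3)^k$. Since $(4/3)^2<2$, we obtain
\begin{equation*}
 \sum_{n\ge1}\frac{|c(n)|^2}{n}
 =\prod_{p\le x}\left(1+\frac{|g(p)|^2}{p}+O_M\left(\frac1{p^2}\right)\right),
\end{equation*}
and the lemma follows from $1+y\le e^y$.
\end{proof}

\subsection{A conditional majorant for Dedekind zeta functions}
For a number field $K$ and $\Re s>1$, write
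$\log\zeta_K(s)=\sum_n\lambda_K(n)n^{-s}$. By the Euler product, $\lambda_K$ is
supported on prime powers and
\begin{equation}\label{eq:lambda}
 0\le\lambda_K(p^k)
 =\frac1k\sum_{\mathfrak p\mid p,\ f_{\mathfrak p}\mid k}f_{\mathfrak p}
 \le[K:\mathbb Q],
\end{equation}
where $f_{\mathfrak p}$ is the residue degree of $\mathfrak p$. Define the
continuous weight
\begin{equation*}
 w(v)=\begin{cases}e^{-v}(1-v),&0\le v\le1,\\ 0,&v>1.\end{cases}
\end{equation*}
Then $0\le w\le1$, and $|w'(v)|\le2$ for $v\ne1$.

The next lemma is the inequality of Soundararajan \cite{Sound} and Chandee
\cite{Chandee}. We include Soundararajan's proof, which is brief when explicit
constants are not required.

\begin{lem}\label{lem:sound}
Suppose that $\zeta_K(s)$ satisfies GRH. If $T\ge4$, $T/2\le t\le5T/2$ and
$2\le x\le T$, then
\begin{equation*}
 \log\left|\zeta_K\left(\tfrac12+it\right)\right|
 \le\Re\sum_{n\le x}\frac{\lambda_K(n)}{n^{1/2+it}}\,
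 w\left(\frac{\log n}{\log x}\right)+O_K\left(\frac{\log T}{\log x}\right).
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $\zeta_K(1/2+it)\ne0$. Put $\delta=1/\log x<3/2$,
$s=\sigma+it$ and $s_0=1/2+\delta+it$, and let $\rho$ run over the non-trivial
zeros of $\zeta_K$, with multiplicity. Under GRH, the Hadamard factorisation
and Stirling's formula (see \cite[Chapter~5]{IK}) give
\begin{equation}\label{eq:hadamard}
 \Re\frac{\zeta_K'}{\zeta_K}(s)
 =\sum_\rho\frac{\sigma-1/2}{|s-\rho|^2}+O_K(\log T)
 \qquad(1/2<\sigma\le2).
\end{equation}
The sum is non-negative, so integration over $1/2<\sigma\le1/2+\delta$ yields
\begin{equation}\label{eq:off-line}
 \log\left|\zeta_K\left(\tfrac12+it\right)\right|
 \le\log|\zeta_K(s_0)|+O_K(\delta\log T).
\end{equation}

Now let $\sigma\ge1/2+\delta$. In the formula
\begin{equation*}
 \sum_{n\le x}\frac{\lambda_K(n)\log n}{n^s}\log\frac xn
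 =-\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}
 \frac{\zeta_K'}{\zeta_K}(s+z)\frac{x^z}{z^2}\,dz,
\end{equation*}
move the contour to $\Re(s+z)=-1/2$. On that line $|\Re z|\ge1$, and the
functional equation bounds the logarithmic derivative by
$O_K(\log(T+|\Im z|))$. The new integral is therefore
$O_K(x^{-1/2-\sigma}\log T)$. The pole of $\zeta_K$ at $1$ and its possible
zero at $0$ contribute $O_K(x^{1-\sigma}T^{-2})$. Since $x\le T$, we obtain
\begin{align*}
 \sum_{n\le x}\frac{\lambda_K(n)\log n}{n^s}\log\frac xn
 &=-\frac{\zeta_K'}{\zeta_K}(s)\log x
 -\left(\frac{\zeta_K'}{\zeta_K}\right)'(s)\\
 &\quad-\sum_\rho\frac{x^{\rho-s}}{(\rho-s)^2}
 +O_K\left(x^{1/2-\sigma}\log T\right).
\end{align*}
Multiply by $\delta$, integrate over $\sigma\ge1/2+\delta$, and take real
parts. Here $|s-\rho|\ge|s_0-\rho|$ and
$\int_{1/2+\delta}^\infty x^{1/2-\sigma}\,d\sigma=\delta/e$. With
$Z=\delta^2\sum_\rho|s_0-\rho|^{-2}$, the result is
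\begin{align*}
 \Re\sum_{n\le x}\frac{\lambda_K(n)}{n^{1/2+it}}\,
 w\left(\frac{\log n}{\log x}\right)
 &\ge\log|\zeta_K(s_0)|+\delta\,\Re\frac{\zeta_K'}{\zeta_K}(s_0)
 -\frac Ze+O_K(\delta\log T)\\
 &=\log|\zeta_K(s_0)|+\left(1-\frac1e\right)Z+O_K(\delta\log T),
\end{align*}
where the second line uses \eqref{eq:hadamard}. As $Z\ge0$, the lemma follows
from \eqref{eq:off-line}.
\end{proof}

From now on we work under the hypotheses of Theorem~\ref{thm:main}, and implied
constants may depend on $K_1,\ldots,K_r$ and $\mathcal A$ only. Put
\begin{equation*}
 F(t)=\prod_{j=1}^r
 \left|\zeta_{K_j}\left(\tfrac12+i(t+b_j)\right)\right|^{a_j/2},
 \qquad
 h(n)=\frac12\sum_{j=1}^ra_j\lambda_{K_j}(n)n^{-ib_j}.
\end{equation*}

\begin{prop}\label{prop:majorant}
There is a constant $A\ge1$, depending only on the fields and on $\mathcal A$,
such that $|h(n)|\le A$ for all $n$ and
\begin{equation*}
 F(t)\le\exp\biggl(\Re\sum_{n\le x}\frac{h(n)}{n^{1/2+it}}\,
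 w\left(\frac{\log n}{\log x}\right)+A\frac{\log T}{\log x}\biggr)
\end{equation*}
whenever $T\le t\le2T$ and $2\le x\le T$.
\end{prop}

\begin{proof}
The bound for $h$ follows from \eqref{eq:lambda}. The Aramata--Brauer theorem
\cite{Aramata,Brauer} states that $\zeta_L/\zeta_K$ is entire whenever $L/K$ is
a Galois extension of number fields. Hence each $\zeta_{K_j}$ inherits GRH from
$\zeta_L$. Since $T/2\le t+b_j\le5T/2$, we may apply Lemma~\ref{lem:sound} to
$K_j$ at the height $t+b_j$, and add the results with the weights $a_j/2$.
\end{proof}

\subsection{Frobenius elements and the correlation factor}
The following calculation is that of \cite[Section~2.3]{DKM}. Set
\begin{equation*}
 V=\sum_{p\le T}\frac{|h(p)|^2}{p}.
\end{equation*}

\begin{prop}\label{prop:variance}
We have $e^V\ll B(T,\mathbf b,\mathbf a)$.
\end{prop}

\begin{proof}
Let $p$ be unramified in $L$, and let $J$ be a subgroup of $G$. By
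\eqref{eq:lambda}, $\lambda_{L^J}(p)$ counts the primes of degree one above $p$
in $L^J$, so it equals the number of fixed points of $\Frob_p$ on $G/J$. The
$G$-set $G/H_i\times G/H_j$ has one orbit for each double coset $H_igH_j$, and
this orbit is isomorphic to $G/(H_i\cap gH_jg^{-1})$. Counting fixed points
orbit by orbit shows that $p^{-s}$ has coefficient
$\lambda_{K_i}(p)\lambda_{K_j}(p)$ in $\log\calZ_{ij}(s)$. By
\eqref{eq:lambda}, the ramified primes and the higher prime powers contribute a
bounded amount, so
\begin{equation*}
 \log|\calZ_{ij}(s)|
 =\Re\sum_p\frac{\lambda_{K_i}(p)\lambda_{K_j}(p)}{p^s}+O(1)
\end{equation*}
uniformly for $\Re s>1$. Take $s=1+1/\log T+i(b_i-b_j)$ and sum over $i,j$ with
the weights $a_ia_j/4$. This gives
\begin{align*}
 \log B(T,\mathbf b,\mathbf a)
 &=\sum_p\frac{|h(p)|^2}{p^{1+1/\log T}}+O(1)\\
 &\ge\sum_{p\le T}\frac{|h(p)|^2}{p}\left(1-\frac{\log p}{\log T}\right)+O(1),
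\end{align*}
and the last expression is $V+O(1)$ by Mertens' bound.
\end{proof}

\section{Setup and proof of Theorem~\ref{thm:main}}

Let $U=\log T/\log2$, so that $U\ge2$. For $2\le u\le U$, define
\begin{equation*}
 P_u(t)=\sum_{n\ge2}\frac{h(n)}{n^{1/2+it}}\,
 w\left(\frac{u\log n}{\log T}\right).
\end{equation*}
Only the prime powers $n<T^{1/u}$ contribute, and in particular $P_U=0$.
Proposition~\ref{prop:majorant} with $x=T^{1/u}$ says that
\begin{equation}\label{eq:key-bound}
 F(t)\,\bigl|e^{-P_u(t)}\bigr|\le e^{Au}
 \qquad(T\le t\le2T,\ 2\le u\le U).
\end{equation}

The coefficients of $P_u$ are continuous and piecewise continuously
differentiable in $u$. A dot will denote $\partial/\partial u$, taken from the
right at the finitely many $u$ for which $T^{1/u}$ is an integer. For a
Dirichlet series $D$, let $[D]_{\le y}$ and $[D]_{>y}$ be the sums of its terms
with $n\le y$ and with $n>y$. We define
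\begin{equation*}
 S_u=\bigl[e^{P_u}\bigr]_{\le\sqrt T},
 \qquad
 R_u=\bigl[S_u\dot P_u\bigr]_{>\sqrt T}.
\end{equation*}
Since $\dot P_u$ is supported on $n\le T^{1/u}\le\sqrt T$, both $S_u$ and $R_u$
are Dirichlet polynomials supported on $n\le T$.

The theorem rests on two lemmas, whose proofs occupy
Section~\ref{sec:lemmas}.

\begin{lem}\label{lem:identity}
For every real $t$,
\begin{equation*}
 1=S_2(t)e^{-P_2(t)}-\int_2^UR_u(t)e^{-P_u(t)}\,du.
\end{equation*}
\end{lem}

\begin{lem}\label{lem:rankin}
Uniformly for $2\le u\le U$,
\begin{equation*}
 \|S_u\|\ll e^{V/2}
 \qquad\text{and}\qquad
 \|R_u\|\ll e^{-(A+1)u}e^{V/2}.
\end{equation*}
\end{lem}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Multiply the identity of Lemma~\ref{lem:identity} by $F(t)$ and apply
\eqref{eq:key-bound}. For every $t\in[T,2T]$ we obtain
\begin{equation*}
 F(t)\le e^{2A}|S_2(t)|+\int_2^Ue^{Au}|R_u(t)|\,du.
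\end{equation*}
Minkowski's integral inequality, \eqref{eq:mvt} and Lemma~\ref{lem:rankin} now
give
\begin{align*}
 \left(\frac1T\int_T^{2T}F(t)^2\,dt\right)^{1/2}
 &\ll e^{2A}\|S_2\|+\int_2^Ue^{Au}\|R_u\|\,du\\
 &\ll e^{V/2}\left(e^{2A}+\int_2^\infty e^{-u}\,du\right)\ll e^{V/2}.
\end{align*}
The theorem follows on squaring and using Proposition~\ref{prop:variance}.
\end{proof}

\section{Proofs of the main lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:identity}}
\begin{proof}
The polynomial $P_u^m$ is supported on $n\ge2^m$, so each coefficient of
$e^{P_u}=\sum_mP_u^m/m!$ involves only finitely many $m$. Hence the rule
$\partial_ue^{P_u}=e^{P_u}\dot P_u$ holds coefficient by coefficient. The terms
with $n\le\sqrt T$ in a product of Dirichlet series depend only on the terms
with $n\le\sqrt T$ in the factors. Therefore
\begin{equation*}
 \dot S_u=\bigl[e^{P_u}\dot P_u\bigr]_{\le\sqrt T}
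 =\bigl[S_u\dot P_u\bigr]_{\le\sqrt T}=S_u\dot P_u-R_u,
\end{equation*}
and so
\begin{equation*}
 \frac{\partial}{\partial u}\left(S_ue^{-P_u}\right)
 =\bigl(\dot S_u-S_u\dot P_u\bigr)e^{-P_u}=-R_ue^{-P_u}.
\end{equation*}
For fixed $t$, the function $S_u(t)e^{-P_u(t)}$ is continuous and piecewise
continuously differentiable in $u$. It equals $1$ at $u=U$, because $P_U=0$.
Integrating over $[2,U]$ proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rankin}}
\begin{proof}
Write $D\preceq D'$ if each coefficient of $D$ is bounded in modulus by the
corresponding coefficient of $D'$. This relation is preserved by sums and
products, and hence by exponentiation. Put $x=T^{1/u}\in[2,\sqrt T]$ and
$v_n=\log n/\log x$, and let
\begin{equation*}
 X(t)=\sum_{n\le x}\frac{|h(n)|}{n^{1/2+it}},
 \qquad
 Y(t)=\sum_{n\le x}\frac{|h(n)|v_n}{n^{1/2+it}}.
\end{equation*}
The coefficients of $P_u$ and $\dot P_u$ are $h(n)w(v_n)$ and
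$h(n)v_nw'(v_n)/u$. Since $|w|\le1$ and $|w'|\le2\le u$, we have
$P_u\preceq X$ and $\dot P_u\preceq Y$. Consequently
\begin{equation}\label{eq:domination}
 S_u\preceq e^X\preceq e^{X+Y},
 \qquad
 R_u\preceq e^XY\preceq e^{X+Y}.
\end{equation}

Let $c(n)\ge0$ be the coefficients of $e^{X+Y}$. We apply Rankin's trick with
the exponent $\eta=(2A+2)/\log x$. Because $n\mapsto n^\eta$ is completely
multiplicative,
\begin{equation*}
 \sum_{n\ge1}\frac{c(n)n^\eta}{n^{1/2+it}}
 =\exp\biggl(\sum_{n\le x}\frac{g(n)}{n^{1/2+it}}\biggr),
 \qquad
 g(n)=|h(n)|(1+v_n)e^{(2A+2)v_n}.
\end{equation*}
For $n\le x$ we have $0\le v_n\le1$, so $g(n)\ll_A1$ and
$g(n)^2=|h(n)|^2+O_A(v_n)$. Lemma~\ref{lem:euler} and Mertens' bound give
\begin{equation}\label{eq:rankin}
 \sum_{n\ge1}\frac{c(n)^2n^{2\eta}}{n}
 \ll_A\exp\biggl(\sum_{p\le x}\frac{|h(p)|^2}{p}
 +O_A\biggl(\frac1{\log x}\sum_{p\le x}\frac{\log p}{p}\biggr)\biggr)
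 \ll_Ae^V.
\end{equation}
As $n^\eta\ge1$, the bound for $\|S_u\|$ follows from \eqref{eq:domination} and
\eqref{eq:rankin}. The polynomial $R_u$ is supported on $n>\sqrt T$, where
$n^\eta\ge T^{\eta/2}=e^{(A+1)u}$. Hence
\begin{equation*}
 \|R_u\|^2\le\sum_{n>\sqrt T}\frac{c(n)^2}{n}
 \le e^{-2(A+1)u}\sum_{n\ge1}\frac{c(n)^2n^{2\eta}}{n}
 \ll_Ae^{-2(A+1)u}e^V.\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aramata}
H.~Aramata, \emph{\"Uber die Teilbarkeit der Dedekindschen Zetafunktionen},
Proc. Imp. Acad. Tokyo \textbf{9} (1933), 31--34.

\bibitem{ABR}
L.-P.~Arguin, E.~Bailey and A.~Roberts, \emph{Conditional upper bounds for
large deviations and moments of the Riemann zeta function}, preprint (2026),
arXiv:2604.25579.

\bibitem{Brauer}
R.~Brauer, \emph{On the zeta-functions of algebraic number fields},
Amer. J. Math. \textbf{69} (1947), 243--250.

\bibitem{Chandee}
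V.~Chandee, \emph{Explicit upper bounds for $L$-functions on the critical
line}, Proc. Amer. Math. Soc. \textbf{137} (2009), 4049--4063.

\bibitem{Chandee-shifted}
V.~Chandee, \emph{On the correlation of shifted values of the Riemann zeta
function}, Q. J. Math. \textbf{62} (2011), 545--572.

\bibitem{Curran}
M.~J.~Curran, \emph{Correlations of the Riemann zeta function},
Mathematika \textbf{70} (2024), e12268.

\bibitem{DKM}
B.~Durkan, N.~Karak and K.~Mahatab, \emph{Sharp upper bounds for moments of
Dedekind zeta functions}, preprint (2026), arXiv:2606.27516.

\bibitem{DKM-lower}
B.~Durkan, N.~Karak and K.~Mahatab, \emph{Sharp lower bounds for shifted
moments of Dedekind zeta functions}, preprint (2026), arXiv:2609.01101.

\bibitem{Hagen}
M.~V.~Hagen, \emph{Sharp conditional moment bounds for products of
$L$-functions}, preprint (2024), arXiv:2409.19780.

\bibitem{Harper}
A.~J.~Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta
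function}, preprint (2013), arXiv:1305.4618.

\bibitem{HB}
D.~R.~Heath-Brown, \emph{Fractional moments of the Riemann zeta-function},
J. London Math. Soc. (2) \textbf{24} (1981), 65--78.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc.
Colloq. Publ. \textbf{53}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{MT}
M.~B.~Milinovich and C.~L.~Turnage-Butterbaugh, \emph{Moments of products of
automorphic $L$-functions}, J. Number Theory \textbf{139} (2014), 175--204.

\bibitem{MV}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{Hilbert's inequality},
J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{NSW}
N.~Ng, Q.~Shen and P.-J.~Wong, \emph{Shifted moments of the Riemann zeta
function}, Canad. J. Math. \textbf{76} (2024), 1556--1586.

\bibitem{Sound}
K.~Soundararajan, \emph{Moments of the Riemann zeta function},
Ann. of Math. (2) \textbf{170} (2009), 981--993.

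\end{thebibliography}
\end{document}
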